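\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\f}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{On critical $L$-values of K3 surfaces of large Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
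Let $X$ be a K3 surface over $\Q$ of geometric Picard number at least $19$, and let $T$ be its transcendental motive. We prove Deligne's period conjecture at $s=2$ for every Artin twist of $T$ that is critical there. The same holds over any number field if the Picard number is $20$, or if it is $19$ and all conjugates of $X$ have isomorphic transcendental Hodge structures. For Picard number $19$ over any number field, we also prove the conjecture up to an algebraic factor whenever some inertia group acts on $T$ with infinite image.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a number field $F$, with geometric Picard number $r(X)$. The motive $h^2(X)$ is the sum of a part spanned by divisors and a \emph{transcendental part} $T$ of rank $22-r(X)$. When $s=2$ is critical for $T$, Deligne's conjecture \cite{del79} predicts that $L(T,2)$ is a rational multiple of a determinant of periods of $X$. It makes a similar prediction for the twist $T\otimes\rho$ by any Artin representation $\rho$, and hence for $X$ over any finite extension of $F$.

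We study this conjecture for $r(X)\geq 19$. There are two difficulties. First, knowing that $L(T,s)$ is automorphic is not enough, because an isomorphism of Galois representations does not compare the periods of a modular form with those of $X$. Second, $T\otimes\rho$ is not known to be automorphic for general $\rho$.

For $r(X)=20$, Shioda--Inose \cite{si} and Livn\'e \cite{liv} expressed $L(T,s)$ in terms of Hecke characters. Deligne's conjecture for these is due to Blasius \cite{bla} over CM fields, and to Kufner \cite{kuf}, building on Kings--Sprang \cite{ks}, in general. We record the consequence for $T\otimes\rho$ in section \ref{singular}.

For $r(X)=19$, the geometric relation with elliptic curves and quaternionic abelian surfaces is classical (see \cite{mor} and \cite{elk}). The Kummer surface of the square of an elliptic curve over $\Q$, twisted by a Dirichlet character, is covered by Sturm's work on symmetric squares \cite{stu1,stu2}. We know of no earlier treatment of an arbitrary surface of Picard number $19$ over $\Q$.

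In section \ref{blocks} we use absolute Hodge cycles and the building blocks of Ribet \cite{rib}, Pyle \cite{pyl} and Guitart \cite{gui} to identify $T$, over the ground field, with a twist of the adjoint motive $W$ of an abelian variety of $\mathrm{GL}_2$-type. Arithmetic descent of the Kuga--Satake construction was studied in general by Patrikis \cite{pat}. Section \ref{periods} computes the periods of $W\otimes\rho$. Section \ref{twists} reduces all Artin twists to the trivial one, by potential modularity and Brauer induction. These tools have been applied to critical values before, for example in \cite{bg}. We use induction in degree zero, so that the periods of the auxiliary Hilbert modular forms cancel. The untwisted value is computed in section \ref{value}. All the automorphic algebraicity theorems that we use are due to others, and are stated where they are needed.

The outcome, proved in section \ref{main}, is the following.

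\begin{theorem*}
Let $X/F$ be a K3 surface with $r(X)\geq19$, and let $\rho$ be an Artin representation of $G_F$ such that $s=2$ is critical for $T\otimes\rho$. Deligne's conjecture holds for $L(T\otimes\rho,2)$ if $r(X)=20$, or if the conjugates of $X$ have isomorphic rational transcendental Hodge structures. In particular it holds whenever $X$ is defined over $\Q$. If some inertia group acts on $T$ with infinite image, it holds up to an algebraic factor.
\end{theorem*}

Thus the answer over $\Q$ is complete. Over larger fields it is not: in the last case we do not prove rationality, and we obtain no period formula for the remaining surfaces of Picard number $19$. Section \ref{examples} gives some examples.

\section*{Notation and conventions}

Number fields are subfields of $\OQ\subset\C$. Motives are taken for absolute Hodge cycles, and have realizations $M_\B$, $M_\dR$, $M_\ell$. The involution of $M_\B$ attached to a real place is denoted by $F_\infty$ and extended $\C$-linearly.

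If $M$ is a motive over $F$ with coefficients in a number field $E$, then $L(M,s)$ and Deligne's period $c^+(M)$ are those of $\Res_{F/\Q}M$; they take values in $E\otimes\C$. We write $x\sim y$ if $x/y\in E^*$. For a non-zero critical value, Deligne's conjecture says that $L(M,n)\sim c^+(M(n))$. This statement is unaffected by enlarging $E$.

An Artin representation is identified with the Artin motive having the same $L$-function. It is \emph{totally even} if it factors through a totally real field. We write $g(\chi)$ for the Gauss sum of a primitive Dirichlet character. For an Artin motive $\rho$ over $\Q$, the determinant of the comparison map from Betti to de Rham cohomology is $\sim g(\det\rho)$ \cite[\S6]{del79}. The quotient $g(\chi\chi')/g(\chi)g(\chi')$ is $\Aut(\C)$-equivariant in $(\chi,\chi')$.

\section{Singular K3 surfaces}\label{singular}

The following result is used throughout.

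\begin{theorem}[Deligne {\cite[I.2.9, II.6.25, II.6.26]{dmos}}; see also \cite{and}]\label{AH}
Consider the motives generated by abelian varieties and K3 surfaces over $\C$. Every morphism between their Hodge structures is a morphism of motives. If the motives are defined over a number field, the morphism is defined over a finite extension of that field.
\end{theorem}

\begin{theorem}[Kufner \cite{kuf}]\label{hecke}
Deligne's conjecture holds for every critical value of the motive of an algebraic Hecke character of a totally imaginary number field.
\end{theorem}

\begin{proposition}\label{rank20}
Suppose that $r(X)=20$. For every Artin representation $\rho$ of $G_F$, the value $L(T\otimes\rho,2)$ is finite and non-zero, and satisfies Deligne's conjecture.
\end{proposition}

\begin{proof}
The endomorphisms of the Hodge structure $T_\B$ form an imaginary quadratic field $K$. It acts faithfully on the line $\Fil^2T_\dR\otimes\OQ$, so by Theorem \ref{AH} these endomorphisms are defined over $FK$. Hence $T'=T_{FK}$ is a motive of rank one with coefficients in $K$. By \cite{si}, over a finite extension it is a summand of $h^1(C)^{\otimes2}$ for a CM elliptic curve $C$. Such a motive is the motive of an algebraic Hecke character \cite[Chapter I]{sch}. So are its base changes and their twists by characters of finite order.

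If $K\not\subset F$, then $T\otimes K\simeq\Res_{FK/F}T'$. Otherwise $T\otimes K$ is the sum of $T'$ and of $T'$ with the conjugate action of $K$. Enlarge the coefficients and apply Brauer's theorem to $\rho|_{G_{FK}}$. This writes both $L(T\otimes\rho,s)$ and $c^+((T\otimes\rho)(2))$ as products, with the same integer exponents, of the corresponding quantities for Hecke characters of fields containing $K$.

These characters have Hodge types $(2,0)$ and $(0,2)$. Thus $s=2$ is critical for them and lies on the edge of the critical strip, where their $L$-functions have neither zeros nor poles. Theorem \ref{hecke} applies to each factor.
\end{proof}

\section{K3 surfaces and building blocks}\label{blocks}

In sections \ref{blocks}--\ref{value} we assume that $r(X)=19$. We fix a subfield $k\subseteq F$ such that
\begin{equation}\label{stable}
T_\B(\sigma X)\simeq T_\B(X)\quad\text{as rational Hodge structures, for all }\sigma\in\Aut(\C/k).
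\end{equation}
The choice $k=F$ is always allowed.

\begin{theorem}[Ribet \cite{rib} and Pyle \cite{pyl} for $k=\Q$; Guitart \cite{gui}]\label{RP}
Let $C/\OQ$ be an elliptic curve without CM, or an abelian surface whose endomorphism algebra is a quaternion division algebra over $\Q$. Suppose that for every $\sigma\in G_k$ there is an isogeny $\sigma C\to C$ compatible with the endomorphisms. Then there is an abelian variety $A/k$, geometrically isogenous to a power of $C$, such that $E_A=\End_k(A)\otimes\Q$ is a number field of degree $\dim A$.
\end{theorem}

For such an $A$, the commutant of $\End_{\OQ}(A)$ in $\End(H^1_\B(A))$ is a quaternion algebra over $\Q$, which is the same as the one obtained from $C$. Since $\End_{\OQ}(A)$ is stable under $G_k$, the elements of trace zero in the commutant define a submotive
$$W\subset\underline{\End}(h^1(A))$$
over $k$. It has rank $3$ and rational coefficients, and it carries a Lie bracket. Let $\langle\ ,\ \rangle$ be one quarter of its Killing form.

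The commutant is central simple and $H^1_\B(A)$ has dimension $2$ over $E_A$. Multiplication therefore gives an isomorphism
\begin{equation}\label{adjoint}
W\otimes E_A\simeq\Ad h^1(A)
\end{equation}
onto the motive of $E_A$-linear endomorphisms of trace zero. It takes $\langle x,y\rangle$ to $\tr(xy)$.

\begin{proposition}\label{descent}
There are an abelian variety $A/k$ as in Theorem \ref{RP} and a character $\eta\colon G_F\to\{\pm1\}$ such that $T(1)\simeq W_F\otimes\eta$.
\end{proposition}

\begin{proof}
Since $T_\B$ has rank $3$, its Hodge group is $\mathrm{SO}(T_\B)$ by \cite{zar}. The even Clifford algebra $D$ of $T_\B$ is an indefinite quaternion algebra. We have $\mathrm{SO}(T_\B)=\mathrm{PGL}_1(D)$, and $T_\B$ is isomorphic to the adjoint representation. The Hodge structure on $T_\B(1)$ is therefore induced by an element $J\in D\otimes\R$ with $J^2=-1$.

Left multiplication by $J$ makes $D$ a polarizable Hodge structure of weight one. It is $H^1(S)$ for a complex abelian surface $S$, whose endomorphism algebra is given by the right multiplications. Let $\mathfrak h(S)$ be the Lie algebra of $D$-linear endomorphisms of $H^1(S)$ of trace zero. By construction $T_\B(1)\simeq\mathfrak h(S)$.

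Let $\sigma\in\Aut(\C/k)$. By Theorem \ref{AH} we may conjugate this isomorphism by $\sigma$. Together with \eqref{stable}, this gives an isomorphism of Hodge structures
$$\varphi\colon\mathfrak h(S)\to\mathfrak h(\sigma S).$$
The Hodge morphisms $\bigwedge^2\mathfrak h(S)\to\mathfrak h(S)$ are the rational multiples of the bracket. After rescaling, $\varphi$ is thus an isomorphism of Lie algebras. The identity $2xy=[x,y]+\langle x,y\rangle$ shows that it extends to the quaternion algebras of all $D$-linear endomorphisms. By Skolem--Noether it is conjugation by a $D$-linear isomorphism $u\colon H^1(S)\to H^1(\sigma S)$.

Let $J'$ be the complex structure of $H^1(\sigma S)\otimes\R$. The Hodge decompositions of the two Lie algebras are the eigenspace decompositions of $\ad J$ and $\ad J'$. Since $\varphi$ respects them, $\ad(uJu^{-1})=\ad J'$, and hence $uJu^{-1}=J'$. So a multiple of $u$ comes from a $D$-equivariant isogeny.

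In particular $S$ has only countably many conjugates up to isomorphism, and so it has a model over $\OQ$. If $D$ is a division algebra, put $C=S$. Otherwise $S$ is isogenous to the square of an elliptic curve $C$. In both cases Theorem \ref{RP} applies, and $W_\B\simeq\mathfrak h(S)\simeq T_\B(1)$. The Hodge morphisms $W_\B\to T_\B(1)$ form a line over $\Q$. By Theorem \ref{AH}, $G_F$ acts on this line through a character $\eta$ of finite order, which proves the claim.
\end{proof}

\begin{lemma}\label{euler}
Let $\rho$ be an Artin representation of $G_k$ over $E$. The local polynomials of $W\otimes\rho$ have coefficients in $E$ and are independent of $\ell$. Their inverse roots have absolute value at most $1$.
\end{lemma}

\begin{proof}
Suppose that $A$ has potentially good reduction at $v$. The elements of the Weil group inducing positive powers of Frobenius act through endomorphisms of the reduction that commute with $E_A$ \cite{st}. Hence the traces of the Weil group on $\Ad h^1(A)$ lie in $E_A$ and do not depend on $\ell$. By \eqref{adjoint} they also lie in $\Q_\ell\subset E_A\otimes\Q_\ell$, so they are rational. The eigenvalues have absolute value $1$.

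Otherwise the reduction is potentially toric, and the kernel of the monodromy operator on $W_\ell$ is $\Q_\ell(1)$. The claim follows in both cases.
\end{proof}

Removing finitely many Euler factors therefore changes $L(W\otimes\rho,1)$ only by an element of $E^*$.

\section{Critical values and periods}\label{periods}

Let $\tau$ be a real embedding of $k$, and let $W_\tau$ be the corresponding Betti realization. The involution $F_\infty$ of $H^1_\B(\tau A)$ is $E_A$-linear and anticommutes with the complex structure $J$. By \eqref{adjoint}, it acts on $W_\tau$ with eigenvalues $1,-1,-1$, and it acts by $-1$ on $W_\tau^{0,0}=\C J$.

\begin{lemma}\label{critical}
The motive $W\otimes\rho$ has a critical integer if and only if $k$ is totally real and $\rho$ is totally even. The critical integers are then $0$ and $1$.
\end{lemma}

\begin{proof}
Let $m^\pm$ be the dimensions of the eigenspaces of complex conjugation on $\Ind_k^\Q\rho$. The archimedean factor of $W\otimes\rho$ is
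$$\Gamma_\C(s+1)^{m^++m^-}\,\Gamma_\R(s+1)^{m^+}\,\Gamma_\R(s)^{m^-}.$$
It is finite at both $n$ and $1-n$ exactly when $n\in\{0,1\}$ and $m^-=0$.
\end{proof}

Until the end of section \ref{value}, $k$ is totally real and $\rho$ is totally even, of dimension $d$. Choose a generator $\omega$ of the $k$-line $\Fil^1W_\dR$. For each $\tau$, choose a generator $\gamma_\tau$ of the $\Q$-line in $W_\tau$ fixed by $F_\infty$. Put
$$\Omega_\tau=(2\pi i)^2\langle\omega,\gamma_\tau\rangle,\qquad\Omega=\prod_{\tau\colon k\to\R}\Omega_\tau.$$
Up to $\Q^*$, the number $\Omega$ does not depend on these choices.

\begin{lemma}\label{cplus}
We have $c^+(W(1)\otimes\rho)\sim\Omega^d\,g(\det\Ind_k^\Q\rho)^2$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2$ be a basis of the $(-1)$-eigenspace $W_\tau^-$, and complete $\omega$ to a $k$-basis $\omega,\omega_1,\omega_2$ of $W_\dR$. The determinant $c_\tau$ of the comparison map
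$$(2\pi i\,W_\tau^-)\otimes\C\longrightarrow(W_\dR/\Fil^1)\otimes_{k,\tau}\C$$
satisfies
$$c_\tau\,\omega\wedge\omega_1\wedge\omega_2=(2\pi i)^2\,\omega\wedge\gamma_1\wedge\gamma_2=\frac{\Omega_\tau}{\langle\gamma_\tau,\gamma_\tau\rangle}\,\gamma_\tau\wedge\gamma_1\wedge\gamma_2.$$
The form $\langle[x,y],z\rangle$ trivializes the motive $\bigwedge^3W$. Applying it and multiplying over $\tau$ gives $\prod_\tau c_\tau\sim\Omega$.

Let $\delta_\tau$ be the determinant of the comparison map of $\rho$ at $\tau$, in an $E$-basis of $\rho_\tau$ and a fixed $E\otimes k$-basis of $\rho_\dR$. The period map of $W(1)\otimes\rho$ at $\tau$ is the tensor product of the two maps, because $F_\infty$ is trivial on $\rho_\tau$. Passing from bases over $k$ to bases over $\Q$ contributes $\Delta_k^{-1/2}$ for each basis vector, where $\Delta_k$ is the discriminant of $k$. Therefore
$$c^+(W(1)\otimes\rho)\sim\Delta_k^{-d}\prod_\tau c_\tau^d\delta_\tau^2,\qquad g(\det\Ind_k^\Q\rho)\sim\Delta_k^{-d/2}\prod_\tau\delta_\tau.$$
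The lemma follows.
\end{proof}

\section{Artin twists}\label{twists}

Let $\f$ be a Hilbert newform without CM, of parallel weight $2$, over a totally real field $M$. Let $\chi$ be a totally even Hecke character of $M$ of finite order, and let $\chi_\Q$ be its restriction to the id\`eles of $\Q$. By \cite{gj} and \cite{js}, the function $L(\Ad\f\otimes\chi,s)$ is entire and non-zero at $s=1$.

We need the algebraicity theorem for the symmetric square only through the quotient of its statements for $\chi$ and for the trivial character.

\begin{theorem}[Sturm \cite{stu1,stu2} for $M=\Q$; Im \cite{im}; see also \cite{rs}]\label{sturm}
The number
$$q(\f,\chi)=\frac{L(\Ad\f\otimes\chi,1)}{g(\chi_\Q)^2\,L(\Ad\f,1)}$$
satisfies $\sigma q(\f,\chi)=q(\sigma\f,\sigma\chi)$ for all $\sigma\in\Aut(\C)$. The same holds with finitely many Euler factors removed.
\end{theorem}

The two-dimensional compatible system attached to $A$ is regular and totally odd. By Faltings' theorem it is absolutely irreducible on every open subgroup of $G_k$. The potential automorphy theorem \cite[Theorem 5.4.1]{blggt} therefore gives a totally real Galois extension $k'/k$, containing the field cut out by $\rho$, over which this system is modular.

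By solvable descent \cite{lan}, the system also comes from a Hilbert newform $\f_M$ over every intermediate field $M$ with $\Gal(k'/M)$ solvable. These forms have parallel weight $2$ and no CM. By \eqref{adjoint} and Lemma \ref{euler}, for every $\sigma\in\Aut(\C)$ we have
\begin{equation}\label{sameL}
L(\Ad\sigma\f_M\otimes\chi,s)=L(W_M\otimes\chi,s),
\end{equation}
up to finitely many Euler factors.

\begin{proposition}\label{reduction}
The function $L(W\otimes\rho,s)$ is meromorphic, and it is finite and non-zero at $s=1$. Moreover
$$L(W\otimes\rho,1)\sim L(W,1)^d\,g(\det\Ind_k^\Q\rho)^2.$$
\end{proposition}

\begin{proof}
We omit the Euler factors above a large finite set of rational primes. The first assertion follows from Brauer's theorem and \eqref{sameL}.

For a virtual complex character $\theta$ of $G=\Gal(k'/k)$, put
$$R(\theta)=\frac{L(W\otimes\theta,1)}{L(W,1)^{\deg\theta}\,g(\det\Ind_k^\Q\theta)^2}.$$
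Let $\mathcal R$ be the set of $\theta$ such that $\sigma R(\theta)=R(\sigma\theta)$ for all $\sigma\in\Aut(\C)$. We must show that $\mathcal R$ contains every character. By the multiplicative property of Gauss sums, $\mathcal R$ is an additive group. It contains the trivial character, since the square of a quadratic Gauss sum is rational.

Let $H\subseteq G$ be solvable, with fixed field $M$, and let $\chi$ be a linear character of $H$. For $\theta=\Ind_H^G(\chi-1)$ we have $\deg\theta=0$ and $\det\Ind_k^\Q\theta=\chi_\Q$. Hence \eqref{sameL} gives $R(\sigma\theta)=q(\sigma\f_M,\sigma\chi)$ for every $\sigma$. Theorem \ref{sturm} shows that $\theta\in\mathcal R$.

These characters generate all virtual characters of degree zero. Indeed, write $1=\sum_in_i\Ind_{H_i}^G\psi_i$ with $H_i$ elementary. If $\deg\theta=0$, then
$$\theta=\sum_in_i\Ind_{H_i}^G(\psi_i\,\theta|_{H_i}).$$
Each $\psi_i\,\theta|_{H_i}$ has degree zero. By \cite[Proposition 1.5]{del73} it is an integral combination of characters $\Ind_H^{H_i}(\chi-1)$ with $H\subseteq H_i$ and $\chi$ linear. Thus $\mathcal R$ contains the trivial character and every virtual character of degree zero.
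\end{proof}

Combining this with Lemma \ref{cplus}, we obtain
\begin{equation}\label{ratio}
\frac{L(W\otimes\rho,1)}{c^+(W(1)\otimes\rho)}\sim\left(\frac{L(W,1)}{\Omega}\right)^{d}.
\end{equation}

\section{Computing $L(W,1)$}\label{value}

\subsection{The field $k$ is $\Q$}

We compare both $L(W,1)$ and $\Omega$ with a Petersson norm, in the manner of \cite[\S7]{del79}.

\begin{proposition}\label{overQ}
If $k=\Q$, then $L(W,1)/\Omega\in\Q^*$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.4]{rib} and Serre's conjecture \cite{kw}, $A$ is isogenous to the abelian variety of a weight $2$ newform of some level $N$. Let $f$ run over the conjugates of this newform, and let $\iota_f\colon E_A\to\C$ be the corresponding embeddings. Write $f^*$ for the form with complex conjugate coefficients, and put
$$\omega_f=2\pi if(z)\,dz,\qquad(f,f)=\int_{X_1(N)}|f|^2\,dx\,dy.$$

We use the model of $X_1(N)$ on which the cusp $\infty$ is rational. A differential is then rational exactly when its $q$-expansion is. Regard $h^1(A)$ as a summand of $h^1(X_1(N))$. Its complex realization is the sum of the planes
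$$H_f=\C\,\omega_f\oplus\C\,\overline{\omega_{f^*}},$$
and $F_\infty$ exchanges the two displayed vectors. Define
$$\nu_f(x)=\Big(\frac1{2\pi i}\int_{X_1(N)}x\wedge\omega_{f^*}\Big)\,\omega_f.$$
This map kills $\omega_f$, and it kills the other planes because distinct newforms are orthogonal. It sends $\overline{\omega_{f^*}}$ to $4\pi(f,f)\,\omega_f$. Therefore
$$\tr(\nu_fF_\infty\mid H_f)=4\pi(f,f).$$

The pairing $(2\pi i)^{-1}\int x\wedge y$ is rational on de Rham cohomology. Also $f\mapsto f^*$ commutes with Galois conjugation, because $E_A$ is totally real or CM. So $\sum_f\nu_f$ is a rational element of $\Fil^1\Ad H^1_\dR(A)$. By \eqref{adjoint} it equals $a\omega$ for some $a\in E_A^*$. Likewise $F_\infty$ is an element of $\Ad H^1_\B(A)$ that commutes with itself, so $F_\infty=b\gamma_\tau$ for some $b\in E_A^*$. Hence
\begin{equation}\label{petersson}
4\pi(f,f)=\iota_f(ab)\,\langle\omega,\gamma_\tau\rangle.
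\end{equation}

On the other hand, let $f=\sum a_nq^n$, and let a superscript $N$ denote omission of the primes dividing $N$. Then
$$\sum_{n\geq1}\frac{|a_n|^2}{n^s}=\frac{\zeta^N(s-1)\,L^N(W,s-1)}{\zeta^N(2s-2)}\prod_{p\mid N}\left(1-|a_p|^2p^{-s}\right)^{-1}.$$
For $p\mid N$, the number $|a_p|^2$ lies in $\{0,1,p\}$ and is the same for all conjugates. By Rankin's formula, the residue of the left side at $s=2$ is $(4\pi)^2(f,f)$ divided by the hyperbolic area of $X_1(N)$. This area lies in $\pi\Q^*$. Thus
$$L(W,1)=c\,\pi^3(f,f),$$
with $c\in\Q^*$ independent of the conjugate $f$.

By \eqref{petersson}, $L(W,1)/\Omega=-c\,\iota_f(ab)/16$ for every $f$. All conjugates of $ab$ are therefore equal, and so $ab\in\Q^*$.
\end{proof}

\subsection{The variety $A$ has a place of potentially toric reduction}

Here we use Harris's factorization of the Petersson norm of a Hilbert modular form. Combined with Rankin's formula, it takes the following form in weight $2$.

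\begin{theorem}[Harris \cite{har}]\label{harris}
Let $\f$ be a Hilbert newform of parallel weight $2$ over $M$ that is special at some finite place. For each $\tau\colon M\to\R$, choose a quaternion algebra to which $\f$ transfers and whose only split infinite place is $\tau$. Let $\alpha_\tau\neq0$ be a $\OQ$-rational holomorphic differential in the $\f$-part of an associated Shimura curve $Y_\tau$. Then
$$L(\Ad\f,1)\in\OQ^*\cdot\prod_\tau\Big(\pi\int_{Y_\tau}\alpha_\tau\wedge\overline{\alpha_\tau}\Big).$$
\end{theorem}

\begin{proposition}\label{toric}
If $A$ has a place of potentially toric reduction, then $L(W,1)/\Omega\in\OQ^*$.
\end{proposition}

\begin{proof}
An abelian surface with multiplication by a quaternion division algebra has potentially good reduction everywhere. So the building block $C$ is an elliptic curve. Let $k'$ and $\f=\f_{k'}$ be as in section \ref{twists}. By local--global compatibility \cite{car,tay}, $\f$ is special at some finite place.

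Fix an embedding $\tau$ of $k'$ and extend it to $\OQ$. Let $\beta$ be a non-zero $\OQ$-rational invariant differential on $\tau C$, and let $V_\tau$ be the covolume of its period lattice.

By \cite{car} and Faltings' isogeny theorem, the $\f$-part of the Jacobian of $Y_\tau$ is geometrically isogenous to a power of $\tau C$. Hence $\alpha_\tau$ is a $\OQ$-linear combination of pullbacks $\phi_j^*\beta$ along maps $\phi_j\colon Y_\tau\to\tau C$. Each $\phi_{l*}\phi_j^*$ is an integer, since $C$ has no CM. It follows that
\begin{equation}\label{area}
\int_{Y_\tau}\alpha_\tau\wedge\overline{\alpha_\tau}\in\OQ^*\,V_\tau.
\end{equation}

Over $\OQ$ we have $W=\Ad h^1(C)$. So $\omega$ is an algebraic multiple of the endomorphism $x\mapsto\big((2\pi i)^{-1}\int x\wedge\beta\big)\beta$. This gives $\langle\omega,\overline\omega\rangle\in\OQ^*(V_\tau/\pi)^2$.

The real vector $\gamma_\tau$ is orthogonal to $W_\tau^{0,0}$, so $\gamma_\tau=t\omega+\overline t\,\overline\omega$ for some $t\in\C$. Since $F_\infty$ fixes $\gamma_\tau$ and exchanges $\omega$ and $\overline\omega$, the number $t$ is real. As $\omega$ is isotropic, we get
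$$2\langle\omega,\gamma_\tau\rangle^2=\langle\gamma_\tau,\gamma_\tau\rangle\langle\omega,\overline\omega\rangle.$$
Thus $\Omega_\tau\in\OQ^*\,\pi V_\tau$.

Theorem \ref{harris} and \eqref{area} now give $L(W_{k'},1)\in\OQ^*\,\Omega^{[k':k]}$. Proposition \ref{reduction}, applied to the regular representation of $\Gal(k'/k)$, gives $L(W_{k'},1)\sim L(W,1)^{[k':k]}$. So a power of $L(W,1)/\Omega$ is algebraic and non-zero.
\end{proof}

\section{The main theorem}\label{main}

\begin{theorem}\label{mainthm}
Let $X$ be a K3 surface over a number field $F$ with $r(X)\geq19$, and let $T$ be its transcendental motive. Let $\rho$ be an Artin representation of $G_F$ over a number field $E$ such that $s=2$ is critical for $T\otimes\rho$. Then $L(T\otimes\rho,s)$ is meromorphic on $\C$, and it is finite and non-zero at $s=2$. Put
$$Q=\frac{L(T\otimes\rho,2)}{c^+((T\otimes\rho)(2))}\in(E\otimes\C)^*.$$
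\begin{enumerate}
\item[i)] If $r(X)=20$, then $Q\in E^*$.
\item[ii)] If $r(X)=19$ and $T_\B(\sigma X)\simeq T_\B(X)$ as rational Hodge structures for all $\sigma\in\Aut(\C)$, then $Q\in E^*$. This applies whenever $X_{\OQ}$ has a model over $\Q$.
\item[iii)] If $r(X)=19$ and the inertia group at some finite place $v\nmid\ell$ acts on $T_\ell$ with infinite image, then $Q\in(E\otimes\OQ)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r(X)=20$ this is Proposition \ref{rank20}. Suppose that $r(X)=19$. Take $k=\Q$ in case ii), and $k=F$ otherwise. By Proposition \ref{descent},
$$\Res_{F/k}\big((T\otimes\rho)(2)\big)\simeq W(1)\otimes\rho',\qquad\rho'=\Ind_F^k(\eta\otimes\rho).$$
By Lemma \ref{critical}, $k$ is totally real and $\rho'$ is totally even. Proposition \ref{reduction} gives the analytic assertions, and \eqref{ratio} gives
$$Q\sim\big(L(W,1)/\Omega\big)^{\dim\rho'}.$$
Part ii) follows from Proposition \ref{overQ}. In case iii), $A$ cannot have potentially good reduction at $v$, so Proposition \ref{toric} applies.
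\end{proof}

The only other integer that can be critical for $T\otimes\rho$ is $s=1$. It is exchanged with $s=2$ by the functional equation, with which Deligne's conjecture is compatible \cite[\S5]{del79}.

\section{Examples}\label{examples}

\subsubsection*{Example 1}
Let $X/\Q$ have Picard number $19$, and let $\omega_X$ be a non-zero regular $2$-form defined over $\Q$. The point $s=2$ is critical for $T$ exactly when the $(-1)$-eigenspace of $F_\infty$ on $T_\B$ is a line. Assume this, and let $\gamma$ be a $2$-cycle dual to a generator of that line.

The character $\eta=\det T(1)$ is then even, so it cuts out a field $\Q(\sqrt m)$ with $m\geq1$. Twisting by $\eta$ multiplies periods by $\sqrt m$, which gives $\Omega\sim2\pi i\sqrt m\int_\gamma\omega_X$. Theorem \ref{mainthm} shows that for every totally real field $F$, solvable over $\Q$ or not,
$$L(T_F,2)\in\Q^*\cdot\Big(\pi i\sqrt m\int_\gamma\omega_X\Big)^{[F:\Q]}.$$

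\subsubsection*{Example 2}
The quartic surfaces
$$x^4+y^4+z^4+w^4=4t\,xyzw,\qquad t^4\neq1,$$
have Picard number at least $19$. Their geometric isomorphism class depends only on $t^4$. If $t^4\in\Q$, Deligne's conjecture at $s=2$ therefore holds for all their critical Artin twists, over every number field containing $t$.

\subsubsection*{Example 3}
Let $C$ be a $\Q$-curve without CM over a totally real field $F$. Its isogenies to its conjugates need not be defined over $F$. The Kummer surface of $C\times C$ has $T=\mathrm{Sym}^2h^1(C)$ and satisfies condition ii). Fix an invariant differential on $C$ over $F$, and let $V_\tau$ be the covolume of its period lattice at $\tau$. Taking $\gamma_\tau=F_\infty$ in Lemma \ref{cplus}, we obtain
$$L(\mathrm{Sym}^2C/F,2)\in\Q^*\cdot\prod_{\tau\colon F\to\R}\pi V_\tau.$$

\end{document}
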